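\documentclass[12pt,notitlepage]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\p}{\mathbb{P}}
\newcommand{\tc}{\theta^{\mathrm{crit}}}
\newcommand{\tp}{\theta^{\circ}}
\newcommand{\eps}{\varepsilon}

\title{Pricing Expertise at Every Level of Information Spillovers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How should an expert price advice when a client's best alternative is the advice meant for a very different client? \citet{hoxha} finds the optimal menu of information products about correlated projects under three restrictions: correlation decays no faster than stakes grow, types are regularly distributed, and each product depends on the state of one project. We study the problem without them. For every decay rate and every positive continuous density, with or without the restriction on products, we give an exact optimality test and, for strictly log-concave stakes, the structure of all optimal menus. For regular distributions, one explicit inequality decides whether middle types receive full information. When it holds, the optimal menu is unique and explicit. When it fails, a sorting condition makes the optimal menu the unique solution of a pair of differential equations, and quality is not monotone in type. In the original model, sorting holds at every decay rate for affine stakes and for concave power, logarithmic, and exponential stakes. An example shows that it cannot be dropped.
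\end{abstract}

\section{Introduction}

Consider a consultant who assesses acquisition targets of different sizes. A buyer who finds the report on his own target too expensive can economize in two ways. He can buy the report on a slightly smaller target, which is nearly as relevant and nearly as costly. He can also buy a much cheaper report on a much smaller target. If only the first option tempts him, the consultant can set fees by comparing neighboring clients. If the second does, she must work out which distant client each report attracts, and she may degrade a report to keep that client away.

\citet{hoxha} provides a model of this market. A client of type $\theta\in[0,1]$ earns $u(\theta)$ from a correct decision about project $\theta$. Each project is good with probability $\mu>1/2$, and the correlation between projects decays with distance at rate $\lambda$. Write $g=u'/u$. Hoxha's main result, his Theorem~2, assumes that $u$ is concave, that the type distribution is regular, and that $\lambda\le g(1)$. Low types then receive distorted expertise and no surplus, middle types receive full information and positive surplus, and high types receive full information and no surplus. He also shows that the expert extracts the efficient surplus when $\lambda\ge g(0)/(2\mu)$. This leaves open the range
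\[
g(1)<\lambda<g(0)/(2\mu),
\]
in which distant imitation can matter. He further leaves open the case of products whose signals depend on the states of several projects.

We treat every $\lambda>0$ and both classes of products. Theorem~\ref{thm:structure} needs no regularity. It shows that every optimal menu has a block of middle types with positive surplus, that the ends of this block satisfy Hoxha's virtual value equation, and that all higher types pay their full value for full information. Regularity serves only to rule out further intervals of surplus among low types.

For regular distributions we then solve for the middle block. Theorem~\ref{thm:full} gives a necessary and sufficient condition for all middle types to receive full information, and the unique optimal menu in that case. The upper middle types are tempted by distant products, and their fees differ from Hoxha's formula. His theorem is the special case in which there are no such types and the condition is vacuous.

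When the condition fails, some middle product attracts too many distant imitators. Theorem~\ref{thm:nested} finds the unique optimal menu under a sorting condition on payoffs. The expert spreads the imitators over an interval of products and degrades those products, so quality falls and then rises with type. This happens even with affine payoffs and an increasing density. For affine and concave power, logarithmic, or exponential payoffs, Theorems~\ref{thm:full} and~\ref{thm:nested} solve Hoxha's model for every $\lambda$, every $\mu$, and every regular distribution. The same description is false for some other concave payoffs (Proposition~\ref{prop:counter}).

\paragraph{Technical Contributions.} We first show that, among all experiments on the entire path of project states that have a given value to one client, one is least valuable to all other clients at once. Unrestricted products therefore change only two constants in the screening problem. Our main step is an ironing procedure that acts on the assignment of imitators to products. A product's virtual value limits how many imitators it can absorb, and quality is distorted only where that limit binds.

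\paragraph{Related Literature.} The model, the informational virtual value, the quality for low types, and the multiplier on their participation constraints are due to \citet{hoxha}. His paper belongs to the literature on menus of experiments \citep{bbs}. Cumulative multipliers on participation constraints appear in \citet{jullien}, and \citet{tan} uses such multipliers to study screening through product mismatch.

Binding nonlocal constraints are studied by \citet{am}, \citet{schott}, and \citet{apv} for a scalar allocation without single crossing. Our pairing of types resembles the discrete pooling of \citet{am} and the negative assortative pairings of \citet{kcw}, although paired types here receive different products. Like \citet{apv}, we certify optimality by a measure on binding constraints. Proposition~\ref{prop:flow} adapts known ideas to this model: multipliers as flows \citep{cdw}, strong duality for screening \citep{ddt}, and the sufficiency of downward constraints \citep{yang}. Ironing goes back to \citet{mr} and \citet{myerson}.

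\paragraph{Roadmap.} Section~\ref{sec:model} reduces both classes of products to one problem. Section~\ref{sec:arbitrary} treats arbitrary distributions and Section~\ref{sec:regular} treats regular ones. Section~\ref{sec:conclusion} states what remains open.

\section{Model}\label{sec:model}

We recall the primitives, identify the products that the expert needs, and state her problem. Appendix~\ref{app:model} contains the proof.

\subsection{Primitives}

The client's private type $\theta\in\Theta=[0,1]$ has distribution $F$ with a positive continuous density $f$. Project $\theta$ has a state $\omega_\theta\in\{G,B\}$. The client earns $u(\theta)$ if he undertakes his project when it is good or rejects it when it is bad, and zero otherwise. The function $u$ is positive, strictly increasing, and continuously differentiable.

The states are independent of the type. They form a stationary Markov chain with right-continuous paths that moves from $G$ to $B$ at rate $(1-\mu)\lambda$ and back at rate $\mu\lambda$, where $\mu\in(1/2,1)$ and $\lambda>0$. An uninformed client undertakes his project, so full information is worth $w(\theta):=(1-\mu)u(\theta)$ to him.

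An \emph{information product} is an experiment with finitely many signals. In the \emph{customized regime}, which is Hoxha's, its signal distribution depends on the state of a single project. In the \emph{unrestricted regime}, it may depend measurably on all states. Products are costless. The expert posts products and fees, and the client buys at most one product before acting.

\subsection{Value of Information Products}

A product has \emph{quality} $q\in[0,1]$ for type $s$ if it raises his expected payoff by $qw(s)$. Set
\[
\beta=\begin{cases}2(1-\mu)&\text{in the customized regime},\\0&\text{in the unrestricted regime},\end{cases}
\qquad\alpha=2\mu-\beta,\qquad\kappa(q)=\alpha+\beta q,
\]
and define
\[
v(\theta;s,q):=w(\theta)\Bigl(q-\kappa(q)\bigl(1-e^{-\lambda|\theta-s|}\bigr)\Bigr).
\]

\begin{proposition}[Least Valuable Products]\label{prop:products}
Fix a regime, a type $s$, and $q\in[0,1]$. Every product of quality $q$ for type $s$ is worth at least $v(\theta;s,q)_+$ to each type $\theta$. One such product attains this bound for all $\theta$.
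\end{proposition}

We call the latter product $(s,q)$. The customized case is Hoxha's reduction: the product always rejects a bad project and approves a good one with probability $\pi_G=(2\mu-1+(1-\mu)q)/\mu$. The unrestricted product rejects a good project only when all nearby projects are good, so that its errors never help a nearby imitator. All results below apply to both regimes unless we say otherwise.

\subsection{Expert's Problem}

By Proposition~\ref{prop:products}, the expert loses nothing by offering type $s$ a product $(s,q(s))$ at a fee $t(s)$. A \emph{menu} is such a pair of Borel functions. Let $U=qw-t$ be the surplus, and let $\ell_s(\theta):=v(\theta;s,q(s))-t(s)$. An \emph{optimal menu} maximizes $\int t\,dF$ subject to
\begin{equation}\label{eq:ic}
U(\theta)\ge v(\theta;s,q(s))_+-t(s)\quad\text{and}\quad U(\theta)\ge0\quad\text{for all }s,\theta.\tag{IC--IR}
\end{equation}
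These constraints make $U$ Lipschitz. Uniqueness of a menu always means uniqueness almost everywhere.

For $s\le\theta$, define
\begin{align*}
H(s,\theta)&:=w(\theta)e^{-\lambda(\theta-s)}-w(s),& C(s,\theta)&:=\alpha w(\theta)\bigl(1-e^{-\lambda(\theta-s)}\bigr),\\
M(s,\theta)&:=(1-\beta)\bigl(w(\theta)-w(s)\bigr)+\beta H(s,\theta),& A(s)&:=w'(s)-\beta\lambda w(s).
\end{align*}
Then $\ell_s(\theta)=U(s)+q(s)M(s,\theta)-C(s,\theta)$. Thus $M$ is the rent that a unit of quality at $s$ creates for an imitator $\theta$, and $A$ is its local rate. A menu is \emph{downward feasible} if $U$ is Lipschitz and nonnegative and
\[
S(s,\theta):=U(\theta)-\ell_s(\theta)\ge0\quad\text{for all }s<\theta.
\]
Letting $\theta\downarrow s$ shows that such a menu satisfies, almost everywhere,
\[
S_0:=U'-qA+\alpha\lambda w\ge0.
\]

\section{Arbitrary Distributions}\label{sec:arbitrary}

We first give an optimality test for all primitives, and then use it to describe the optimal menus. Appendix~\ref{app:arbitrary} contains the proofs.

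\subsection{Flows}

A \emph{flow} consists of a measurable function $z\ge0$ on $\Theta$ and a measure $\gamma$ on $\{(s,\theta):s<\theta\}$ such that
\begin{equation}\label{eq:flow}
F(r)+z(r)+\gamma\{s<r<\theta\}=\Phi(r)\quad\text{for almost every }r,
\end{equation}
where $\Phi$ is the distribution function of a probability measure on $\Theta$. Here $z$, $\gamma$, and $\Phi$ weight the local, nonlocal, and participation constraints. The \emph{virtual value} of the flow is the finite signed measure
\[
\Psi(I):=\int_I(wf-zA)\,ds-\int_{\{s\in I\}}M\,d\gamma.
\]
The flow \emph{certifies} a downward feasible menu if $\Psi\ge0$ and
\[
q=1\ \ \Psi\text{-a.e.},\qquad U=0\ \ \Phi\text{-a.e.},\qquad zS_0=0\ \ \text{a.e.},\qquad S=0\ \ \gamma\text{-a.e.}
\]

\begin{proposition}[Optimality Test]\label{prop:flow}
An optimal menu exists, and it maximizes revenue among all downward feasible menus. A downward feasible menu attains this maximum if and only if some flow certifies it. A flow that certifies one maximizer certifies all of them.
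\end{proposition}

\subsection{Optimal Menu}

From now on we maintain the following assumption on $g=u'/u$.

\begin{assumption}[Payoffs]\label{asm:payoff}
The function $g$ is strictly decreasing, and $g(0)>2\mu\lambda$.
\end{assumption}

The first part holds whenever $u$ is concave. If only the second part fails, the expert sells full information to every type at the fee $w$ \citep[Proposition~4]{hoxha}. Let $\tc\le\tp$ be the types at which $g=2\mu\lambda$ and $g=\lambda$, respectively, each set to $1$ if no such type exists. Define
\[
q_0:=\frac{\alpha\lambda w}{A}\ \text{ on }[0,\tc),\qquad
\varphi_b(s):=w(s)-A(s)\frac{F(b)-F(s)}{f(s)},\qquad
\Lambda:=F+\frac{wf}{A},
\]
with $\Lambda=\infty$ where $A\le0$. Note that $0<q_0<1$, and that $f\varphi_b=A(\Lambda-F(b))$ where $A>0$. Up to the factor $1-\mu$, the function $\varphi_b$ is Hoxha's informational virtual value in the customized regime. In the unrestricted regime it is the ordinary virtual value of the types below $b$.

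\begin{theorem}[Structure of Optimal Menus]\label{thm:structure}
Every optimal menu has cutoffs $0\le\theta_*<\tc\le\theta^*\le1$ that satisfy
\begin{equation}\label{eq:cutoff}
\varphi_{\theta^*}(\theta_*)\ge0,\quad\text{with equality if }\theta_*>0,
\end{equation}
and have the following properties.
\begin{enumerate}[(i)]
\item (Low types.) We have $U(0)=U(\theta_*)=0$, and almost every type below $\theta_*$ with zero surplus receives quality $q_0$. The function $\Lambda$ is nondecreasing on the zeros of $U$ in $(0,\theta_*]$. Each maximal interval $(r,r')\subset(0,\theta_*)$ on which $U>0$ satisfies $\Lambda(r')\le\min\{\Lambda(r),1\}$.
\item (Middle types.) Surplus is positive on $(\theta_*,\theta^*)$.
\item (High types.) If $\theta^*<1$, then $U=0$ on $[\theta^*,1]$ and $q=1$ almost everywhere there.
\end{enumerate}
\end{theorem}

The cutoff equation does not depend on who imitates whom. The reason is that no binding constraint passes over a type with zero surplus, so the rent of every middle type is traced back to $\theta_*$. Part~(i) also shows that all low types can be held to zero surplus only if $\Lambda$ is nondecreasing below $\theta_*$. A three-region menu therefore requires some form of regularity.

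\section{Regular Distributions}\label{sec:regular}

We now solve for the middle region. Appendix~\ref{app:regular} contains the proofs. Throughout this section we add the following assumption.

\begin{assumption}[Regularity]\label{asm:regular}
If $s<s'\le b$ and $\varphi_b(s)\ge0$, then $\varphi_b(s')>0$.
\end{assumption}

This holds if the hazard rate is nondecreasing, and also under Hoxha's assumption that $\varphi_1$ is strictly increasing.\footnote{The conclusion is immediate if $A(s')\le0$ or $s'=b$. Otherwise let $x=(F(b)-F)/(1-F)$, which is nonincreasing. The first claim follows from $\varphi_b/w=1-(g-\beta\lambda)x(1-F)/f$. The second follows, as in Hoxha's paper, from $\varphi_b=x\varphi_1+(1-x)w$ and $\varphi_1(s')\le w(s')$.} Choosing $b$ with $F(b)=\min\{\Lambda(s),1\}$ gives
\begin{equation}\label{eq:regular}
\Lambda(s')>\min\{\Lambda(s),1\}\quad\text{for all }s<s'.
\end{equation}
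By Theorem~\ref{thm:structure}, all low types then have zero surplus, so every optimal menu has at most three regions, whatever $\lambda$ is. Condition \eqref{eq:cutoff} reads $\theta_*=L(\theta^*)$, where $L(b):=\min\{s:\Lambda(s)\ge F(b)\}$. The function $L$ is continuous and nondecreasing, and $L(b)<b$ for $b>0$.

\subsection{Full Information for Middle Types}

Suppose that all types from $a$ onward receive full information and that type $a$ has zero surplus. Downward imitation caps the fee of type $\theta\ge a$ at
\begin{equation}\label{eq:fee}
t_a(\theta):=w(a)+2\mu\min_{a\le s\le\theta}\Bigl\{\lambda\int_a^sw(r)\,dr+w(\theta)\bigl(1-e^{-\lambda(\theta-s)}\bigr)\Bigr\}.
\end{equation}
Let $U_a:=w-t_a$. Lemma~\ref{lem:cutoffs} shows that exactly one pair $\bar a<\bar b$ satisfies
\begin{equation}\label{eq:pair}
\bar a=L(\bar b)\quad\text{and}\quad U_{\bar a}(\bar b)\ge0,\ \text{ with equality if }\bar b<1.
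\end{equation}
The \emph{full-information menu} sells quality $q_0$ at the fee $q_0w$ below $\bar a$, and quality $1$ at the fee $\min\{t_{\bar a},w\}$ from $\bar a$ onward.

The function $h(\theta):=w(\theta)e^{-\lambda\theta}$ rises up to $\tp$ and falls afterward, and $H(s,\theta)$ has the sign of $h(\theta)-h(s)$. For $\theta\le\tp$, the minimum in \eqref{eq:fee} is at $s=\theta$. For $a=\bar a$ and $\theta\in(\tp,\bar b]$, it is at the \emph{mirror type} $\sigma(\theta)<\tp$, defined by $h(\sigma(\theta))=h(\theta)$. Above $\tp$, higher types are thus tempted by lower products.

\begin{theorem}[Full Information]\label{thm:full}
The following statements are equivalent.
\begin{enumerate}[(a)]
\item Some optimal menu gives full information to almost every type with positive surplus.
\item The full-information menu is the unique optimal menu.
\item For every $\theta\in(\tp,\bar b]$, with $\sigma=\sigma(\theta)$,
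\begin{equation}\label{eq:fi}
\frac{f(\sigma)\,\varphi_\theta(\sigma)}{g(\sigma)-\lambda}\ \ge\ (1-\beta)\,\frac{f(\theta)\bigl(w(\theta)-w(\sigma)\bigr)}{\lambda-g(\theta)}.\tag{FI}
\end{equation}
\end{enumerate}
\end{theorem}

Condition \eqref{eq:fi} compares the virtual value lost by degrading the products near $\sigma$ with the rent saved on their imitators near $\theta$. If $\lambda\le g(1)$, then $\tp=1$ and (c) is vacuous. The customized case is then Theorem~2 of \citet{hoxha}, and the unrestricted case is its counterpart without customization. In the latter, low types receive the higher quality $q_0=2\mu\lambda/g$.

\paragraph{An Example.} In the customized regime, let $u(\theta)=1+\theta$, $\lambda=3/5$, $\mu=11/20$, and $f(\theta)=(1+(n+1)\theta^n)/2$. The hazard rate is increasing and $\tp=2/3$. We have $\varphi_1(0)>0$, and taking $s=1/3$ in \eqref{eq:fee} shows that $U_0(1)>0$. Hence $(\bar a,\bar b)=(0,1)$ for every $n\ge0$.

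Convexity of $g$ gives $\tp-\sigma(\theta)\le\theta-\tp$. For $n=0$, the left side of \eqref{eq:fi} therefore exceeds $6(1-\mu)$ and the right side is below $1-\mu$, so full information is optimal. As $n\to\infty$, the left side at $\theta=1$ stays bounded and the right side diverges. For large $n$, every optimal menu distorts a positive mass of types who earn positive surplus.

\subsection{General Case}

When \eqref{eq:fi} fails, the mirror assignment must be adjusted. Let $\tau(s)$ denote the distant type who is tempted by product $s$.

\begin{definition}[Nested Solutions]\label{def:nested}
A \emph{nested solution} consists of types $\theta_*\le s_1<s_2<\theta^*$ with $\theta_*=L(\theta^*)<\tc$, and continuous functions $\tau$ and $q$ on $[s_1,s_2]$, locally Lipschitz on $[s_1,s_2)$, that satisfy the following.
\begin{enumerate}[(i)]
\item $\tau(s_1)=\theta^*$, $\tau(s_2)=s_2$, $\tau'<0$ almost everywhere, and $M(s,\tau(s))>0$ for $s<s_2$.
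\item $q\le1$, $q(s_2)=1$, and $q(s_1)>0$, with $q(s_1)=1$ if $s_1>\theta_*$.
\item Almost everywhere, with $H$ and $M$ evaluated at $(s,\tau(s))$,
\begin{gather}
Mq'+\lambda\kappa(q)H=0,\label{eq:odeq}\\
\psi:=f(s)\varphi_{\tau(s)}(s)+Mf(\tau)\tau'\ge0,\quad\text{with equality where }q<1.\label{eq:odetau}
\end{gather}
\item The surplus in \eqref{eq:surplus} satisfies $U(\theta^*)\ge0$, with equality if $\theta^*<1$.
\end{enumerate}
The menu that it \emph{generates} has quality $q_0$ below $\theta_*$, quality $q$ on $[s_1,s_2]$, and quality $1$ elsewhere. Surplus is zero outside $[\theta_*,\theta^*]$, and
\begin{equation}\label{eq:surplus}
U(s)=\int_{\theta_*}^s(qA-\alpha\lambda w)\,dr\ \text{ on }[\theta_*,s_2],\qquad U(\tau(s))=\ell_s(\tau(s))\ \text{ on }[s_1,s_2].
\end{equation}
\end{definition}

Equation \eqref{eq:odeq} is the first-order condition for $s$ to be the best deviation of type $\tau(s)$. Condition \eqref{eq:odetau} limits the rate at which products absorb imitators. On intervals of full information, $H=0$ and $\tau$ is the mirror assignment. On an interval of distortion the limit binds, and $H/M$ integrates to zero if $q=1$ at both ends. This is the usual equal-area rule of ironing, applied to $\tau$.

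For the first-order condition to identify the best deviation, we need a sorting condition. For $s<\theta$, let
\[
R(s,\theta):=\frac{w(\theta)(1-e^{-\lambda(\theta-s)})}{w(\theta)-w(s)},\qquad
\rho(s,\theta):=1+e^{-\lambda(\theta-s)}\Bigl(\frac{\lambda}{g(\theta)}-1\Bigr),
\]
with the convention $1/0=\infty$. The ratio $R$ measures the imitator's loss of relevance per unit of additional stakes. Its numerator has $\theta$-derivative $w'\rho$, so $R(s,\theta)$ is the average of $\rho(s,\cdot)$ over $[s,\theta]$ under $dw$.

\begin{assumption}[Sorting]\label{asm:sorting}
For all $s<\theta\le\bar b$, we have $\rho(s,\theta)>\min\{R(s,\theta),1/\beta\}$.
\end{assumption}

\begin{theorem}[Optimal Menu]\label{thm:nested}
Suppose that Assumption~\ref{asm:sorting} holds and $\bar b>\tp$. Then there is a nested solution with $\theta^*\le\bar b$, and any such solution generates the unique optimal menu. If \eqref{eq:fi} fails at some type, then quality is not monotone on $[s_1,s_2]$.
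\end{theorem}

The case $\bar b\le\tp$ is covered by Theorem~\ref{thm:full}. The next result shows that sorting often places no restriction on $\lambda$.

\begin{proposition}[Sufficient Conditions for Sorting]\label{prop:sorting}
Let $u$ be concave. Assumption~\ref{asm:sorting} holds in each of the following cases:
\begin{enumerate}[(i)]
\item $\lambda\le2g(\bar b)$;
\item products are customized and $\mu\le5/8$;
\item products are customized and $u/u'$ is convex.
\end{enumerate}
\end{proposition}

Case~(iii) includes $(c+\theta)^k$ for $c>0$ and $0<k\le1$, and $\log(c+\theta)$ and $c-e^{-k\theta}$ for $c>1$ and $k>0$. In particular, quality is not monotone in the example above when $n$ is large. Concavity alone is not enough for the conclusion of Theorem~\ref{thm:nested}.

\begin{proposition}[Sorting Cannot Be Dropped]\label{prop:counter}
In the customized regime, there are primitives with $u$ concave, $\varphi_1$ strictly increasing, and $\bar b>\tp$ for which no nested solution generates an incentive compatible menu.
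\end{proposition}

\section{Conclusions}\label{sec:conclusion}

Under regularity, the division of clients into three regions and the equation that links the cutoffs hold at every level of spillovers, with or without customization. The treatment of middle types does depend on the level of spillovers. Once the richer among them are tempted by distant products, their fees follow \eqref{eq:fee} as long as \eqref{eq:fi} holds. When it fails, the expert degrades the products that attract them.

Our description is incomplete in two cases: irregular distributions, and regular ones for which both \eqref{eq:fi} and sorting fail. Theorem~\ref{thm:structure} and the test in Proposition~\ref{prop:flow} apply there, but we have no formula for the quality of types with positive surplus and no proof of uniqueness.

\clearpage
\appendix
\begin{center}\Large\bfseries Appendix\end{center}

\section{Proofs for the Model}\label{app:model}

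\subsection{Proof of Proposition \ref{prop:products}}

For a binary recommendation, let
\[
\Gamma(\theta):=\p(\text{reject},\,\omega_\theta=B)-\p(\text{reject},\,\omega_\theta=G).
\]
Compared with always undertaking, following the recommendation raises the probability of a correct decision by $\Gamma$, reversing it by $1-2\mu-\Gamma$, and always rejecting by $1-2\mu$. The recommendation is therefore worth $u\Gamma_+$ whenever $\Gamma\ge1-2\mu$.

The lower bound is trivial if $q=0$. Given a product of quality $q>0$ for type $s$, treat his optimal action as a recommendation. Then $\Gamma(s)=(1-\mu)q$, and the product is worth at least $u(\theta)\Gamma(\theta)_+$ to type $\theta$. Write $\Delta=|\theta-s|$.

\paragraph{Customized Products.} If the product depends on project $r$, then $\Gamma(\theta)=de^{-\lambda|\theta-r|}-c$, where $c=(2\mu-1)\p(\text{reject})$ and $d>0$ because $\Gamma(s)>0$. The triangle inequality gives
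\[
\Gamma(\theta)\ge(1-\mu)q-\bigl((1-\mu)q+c\bigr)(1-e^{-\lambda\Delta}).
\]
Also $\p(\text{reject})=2\p(\text{reject},\omega_s=B)-\Gamma(s)\le(1-\mu)(2-q)$, so $(1-\mu)q+c\le(1-\mu)\kappa(q)$. This proves the bound. Both inequalities are equalities for the product that rejects when $\omega_s=B$ and, with probability $(1-\mu)(1-q)/\mu$, when $\omega_s=G$. This product has $\Gamma\ge-c\ge1-2\mu$, so it attains the bound.

\paragraph{Unrestricted Products.} The same decision rule is correct for $s$ and wrong for $\theta$ only if their states differ. Hence
\[
\Gamma(\theta)\ge\Gamma(s)-\p(\omega_\theta\ne\omega_s)=(1-\mu)\bigl(q-2\mu(1-e^{-\lambda\Delta})\bigr),
\]
which is the bound. To attain it, define $\delta$ by $2\mu(1-e^{-\lambda\delta})=q$. Let $\mathcal E$ be the event that all projects in $I=[s-\delta,s+\delta]\cap\Theta$ are good. Then
\[
\p(\mathcal E)\ge\mu e^{-2(1-\mu)\lambda\delta}\ge\mu e^{-\lambda\delta}=\mu-q/2\ge(1-\mu)(1-q).
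\]
Recommend rejection when $\omega_s=B$ and, with probability $(1-\mu)(1-q)/\p(\mathcal E)$, on $\mathcal E$. For $\theta\in I$, the first case contributes $(1-\mu)(1-2\mu(1-e^{-\lambda\Delta}))$ to $\Gamma(\theta)$, and the second contributes $-(1-\mu)(1-q)$. Thus $u\Gamma=v\ge0$ on $I$.

Now let $\theta>s+\delta$. Since $\Gamma(s+\delta)=0$, project $s+\delta$ is good with probability at least $1/2$ after either recommendation. By the Markov property, the posterior for project $\theta$ is an average of that posterior and $\mu$. The product is therefore worthless to type $\theta$. The case $\theta<s-\delta$ follows by reversibility. \qed

\section{Proofs for Arbitrary Distributions}\label{app:arbitrary}

\subsection{Proof of Proposition \ref{prop:flow}}

\paragraph{The Revenue Bound.} Fix a flow and a downward feasible menu. By \eqref{eq:flow}, $\int z\,dr+\int(\theta-s)\,d\gamma\le1$, so all integrals below are finite. Integration by parts and Fubini's theorem give
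\[
\int U\,dF-\int U\,d\Phi=\int_0^1U'(\Phi-F)\,dr=\int_0^1zU'\,dr+\int\bigl(U(\theta)-U(s)\bigr)\,d\gamma.
\]
Let $K(z,\gamma)=\int\alpha\lambda wz\,dr+\int C\,d\gamma$. Substituting the definitions of $S_0$ and $S$ yields
\begin{equation}\label{eq:identity}
\int t\,dF=\int q\,d\Psi+K(z,\gamma)-\int U\,d\Phi-\int zS_0\,dr-\int S\,d\gamma.
\end{equation}
Revenue is therefore at most $\Psi^+(\Theta)+K(z,\gamma)$. Equality holds exactly when the last three terms vanish, $q=1$ $\Psi^+$-almost everywhere, and $q=0$ $\Psi^-$-almost everywhere. All claims follow once we find a menu satisfying \eqref{eq:ic} and a flow with $\Psi\ge0$ for which equality holds.

\paragraph{Finite Types.} Round each type up to a multiple of $1/n$, and let $F_n$ be the resulting distribution. Maximizing revenue on this grid subject to $q\in[0,1]$, $U\ge0$, and $S\ge0$ is a finite linear program. Let $(q,t)$ be a solution, with surplus $U$ and value $P_n$.

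Starting from a free uninformative product, we build a set of offers by taking the grid types in increasing order. We maintain three properties: fees are nonnegative, each type $\theta$ already treated has a best offer with fee at least $t(\theta)$, and no offer gives an untreated type $\theta$ more than $U(\theta)$.

Suppose the best current offer for the next type $s$ has quality $q'$ for him, fee $t'$, and surplus $\hat U\le U(s)$. If $q'\ge q(s)$, then $t'\ge t(s)$ and we add nothing. Otherwise we add $(s,q(s))$ at the fee
\[
q(s)w(s)-\hat U=t'+(q(s)-q')w(s)\ge\max\{t(s),0\}.
\]
Type $s$ is indifferent between the two offers. A higher type $\theta$ gets at most $U(\theta)$ from the new one because $S\ge0$. A lower type values $(s,q(s))$ at most $(q(s)-q')w(s)$ above $(s,q')$, and he values $(s,q')$ no more than the old product by Proposition~\ref{prop:products}. He therefore does not gain from the new offer, and the three properties are preserved.

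\paragraph{The Limit Menu.} Along a subsequence, the sets of offers converge in the Hausdorff metric on $\Theta\times[0,1]\times[0,w(1)]$. Let each type choose a best offer in the limit set with the highest fee. This fee is upper semicontinuous in type. Limits of best offers of the rounded types are best offers, so Fatou's lemma shows that revenue is at least $\limsup P_n$. Proposition~\ref{prop:products} turns these choices into a menu that satisfies \eqref{eq:ic}.

\paragraph{The Limit Flow.} Linear programming duality gives a measure $\gamma_n$ on grid pairs and a probability measure $\Phi_n$ such that
\[
\int\phi\,d(F_n-\Phi_n)=\int\bigl(\phi(\theta)-\phi(s)\bigr)\,d\gamma_n\ \text{ for all }\phi,\qquad P_n=\Psi_n^+(\Theta)+\int C\,d\gamma_n,
\]
where $\Psi_n(I)=\int_Iw\,dF_n-\int_{\{s\in I\}}M\,d\gamma_n$. Taking $\phi(r)=r$ shows that $\nu_n=(\theta-s)\gamma_n$ has mass at most one. Along a further subsequence, $\Phi_n\to\Phi$ and $\nu_n\to\nu$ weakly, the latter on $\{s\le\theta\}$. For $\phi\in C^1$,
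\[
\int_0^1\phi'(\Phi-F)\,dr=\int\frac{\phi(\theta)-\phi(s)}{\theta-s}\,d\nu,
\]
where the quotient is $\phi'$ on the diagonal. Write the off-diagonal part of $\nu$ as $(\theta-s)\gamma$. The display shows that the diagonal part has a density $z$ and that \eqref{eq:flow} holds.

The functions $M/(\theta-s)$ and $C/(\theta-s)$ extend continuously to the diagonal, with values $A$ and $\alpha\lambda w$. Hence $\Psi_n\to\Psi$ weakly and $\int C\,d\gamma_n\to K(z,\gamma)$. The mass of the positive part is weakly lower semicontinuous, so $\Psi^+(\Theta)+K(z,\gamma)\le\liminf P_n$. The limit menu therefore attains the revenue bound.

It remains to show that $\Psi^-$, which is carried by $\{q=0\}$, is zero. If $q(s)=0$, every type can obtain $U(s)$ by reporting $s$, so $U(s)=\min U=0$. Then $S(s,\theta)\ge C(s,\theta)>0$, and $S_0=\alpha\lambda w>0$ at almost every such $s$. Neither $z$ nor $\gamma$ charges these reports, so $\Psi=wf\,ds\ge0$ on $\{q=0\}$. \qed

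\subsection{Proof of Theorem \ref{thm:structure}}

\begin{lemma}[Single-Peaked Values]\label{lem:peak}
For $q\in[0,1]$, the function $v(\cdot;s,q)$ is strictly quasiconcave on $[s,1]$ and strictly decreasing above $\max\{s,\tc\}$. If $s<\tc$ and $q\le q_0(s)$, it is strictly decreasing on $[s,1]$.
\end{lemma}

\begin{proof}
Write $\kappa=\kappa(q)>q$. The factor $q-\kappa(1-e^{-\lambda(\theta-s)})$ is strictly decreasing, so $v$ strictly decreases once it is nonpositive. While $v>0$, its logarithmic derivative is
\[
g(\theta)-\frac{\lambda\kappa}{\kappa-(\kappa-q)e^{\lambda(\theta-s)}}.
\]
This is strictly decreasing and at most $g(\theta)-\lambda\kappa/q$. Finally, $\kappa/q\ge2\mu$, and $\lambda\kappa/q\ge g(s)$ if $q\le q_0(s)$.
\end{proof}

Fix an optimal menu and a flow that certifies it. Since $\Phi\ge F$, the support of $\Phi$ contains $0$, so $U(0)=0$. If $S(s,\theta)=0$, then $\ell_s$ is nonnegative at $s$ and $\theta$, and Lemma~\ref{lem:peak} gives $U\ge\ell_s>0$ on $(s,\theta)$. Hence
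\begin{equation}\label{eq:nocross}
\gamma\{s<r<\theta\}=0\quad\text{whenever }U(r)=0.
\end{equation}

\paragraph{Step 1: If $U(r)=0$ and $0<r\le\tc$, then $\Lambda(r)\le\Phi(r-)$.} Let $c=\Phi(r-)$. By \eqref{eq:nocross}, the derivation of \eqref{eq:identity} applies on $[0,r]$, with a boundary term from the integration by parts. It shows that our menu maximizes
\[
\int_0^rt\,dF-(c-F(r))U(r)
\]
among menus that are downward feasible on $[0,r]$. Suppose $\Lambda>c$ on $I=[r-\eps,r]$. On $I$, replace $q$ by $1$ and $U$ by $\tilde U(\theta)=U(\theta)+\int_{r-\eps}^\theta A(1-q)\,ds$. Constraints toward reports below $I$ are relaxed. For $s<\theta$ in $I$, we have $\tilde U'\ge w'-2\mu\lambda w$, and so
\[
\tilde U'(\theta)-\partial_\theta v(\theta;s,1)\ge2\mu\bigl(1-e^{-\lambda(\theta-s)}\bigr)\bigl(w'(\theta)-\lambda w(\theta)\bigr)\ge0.
\]
The new menu is thus downward feasible on $[0,r]$. The objective changes by $\int_I(1-q)A(\Lambda-c)\,ds$, so $q=1$ almost everywhere on $I$. But then $U'\ge w'-2\mu\lambda w>0$ almost everywhere on $I$, which contradicts $U(r)=0$.

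\paragraph{Step 2: If $U(r)=0$ and $r<\tc$, then $\Phi(r)\le\Lambda(r)$.} Fix $A_0\in(0,A(r))$. Choose $\delta>0$ such that $M(s,\theta)\ge A_0(\theta-s)$ for $r\le s<\theta\le r+\delta$, and let $I=[r,r+\eps)$. If $s\in I$, $\theta>r+\delta$, and $S(s,\theta)=0$, then $q(s)M(s,\theta)\ge C(s,r+\delta)-U(s)$. This bound is positive and bounded away from zero as $\eps\downarrow0$. For small $\eps$, $\gamma$-almost every pair with $s\in I$ therefore satisfies $M(s,\theta)\ge A_0(\min\{\theta,r+\eps\}-s)$. Now $\Psi(I)\ge0$, \eqref{eq:flow}, and \eqref{eq:nocross} give
\[
\int_Iwf\,ds\ge A_0\int_I(\Phi-F)\,ds.
\]
Divide by $\eps$, let $\eps\downarrow0$, and then let $A_0\uparrow A(r)$.

\paragraph{Step 3: If $U(r)=0$ and $r\ge\tc$, then $\Phi(r-)=F(r)$.} This is clear for $r=1$. For $r<1$, setting $q=1$ and $U=0$ on $[r,1]$ preserves downward feasibility by Lemma~\ref{lem:peak}. It collects the efficient surplus on this interval, so our menu already has $U=0$, and $q=1$ almost everywhere, on $[r,1]$. By the same lemma, $S(s,\theta)>0$ whenever $\theta>r$. Moreover, $S_0=2\mu\lambda w-w'>0$ almost everywhere above $r$. Hence $\Phi=F$ on $(r,1)$, and the claim follows from $\Phi\ge F$.

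\paragraph{The Cutoffs.} Since $\Lambda>F$, Steps~1 and~3 imply $U(\tc)>0$. Let $\theta_*$ be the last zero of $U$ below $\tc$. Let $\theta^*$ be the first zero above $\tc$, or $1$ if there is none. This gives (ii), and Step~3 gives (iii). The function $\Phi$ is constant wherever $U>0$, so it equals $F(\theta^*)$ on $[\theta_*,\theta^*)$. Steps~1 and~2 then give \eqref{eq:cutoff}.

The same steps show that $\Lambda=\Phi$ at all zeros of $U$ in $(0,\theta_*]$. For a maximal interval $(r,r')$ as in (i), they give $\Lambda(r')\le\Phi(r'-)=\Phi(r)\le\min\{\Lambda(r),1\}$. Finally, $U'=0$ at almost every zero of $U$, so $S_0\ge0$ gives $q\le q_0$ at almost every zero below $\theta_*$. Raising $q$ to $q_0$ there, with $U$ unchanged, preserves downward feasibility by Lemma~\ref{lem:peak} and raises fees. Hence $q=q_0$ at almost every such type. \qed

\section{Proofs for Regular Distributions}\label{app:regular}

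We first determine the cutoffs in \eqref{eq:pair}. We then prove two verification lemmas that serve both theorems.

\subsection{The Candidate Menus}

\begin{lemma}[Cutoffs]\label{lem:cutoffs}
Exactly one pair $\bar a<\bar b$ satisfies \eqref{eq:pair}. It has $\bar a<\tc\le\bar b$, and $U_{L(b)}(b)>0$ for $b\in[\tc,\bar b)$. Moreover, $H(a,b)>0$ whenever $a<b$ and $U_a(b)\ge0$.
\end{lemma}

\begin{proof}
We can write
\begin{equation}\label{eq:Ua}
U_a(\theta)=\max_{a\le s\le\theta}\Bigl\{\int_a^s(w'-2\mu\lambda w)\,dr+v(\theta;s,1)-w(s)\Bigr\}.
\end{equation}
The maximand has $s$-derivative $2\mu\lambda H(s,\theta)$. The maximizer is therefore $\theta$ if $\theta\le\tp$, and lies in $[a,\max\{a,\tp\}]$ otherwise. With Lemma~\ref{lem:peak}, this shows that $U_a$ starts at zero, strictly increases below $\tc$, and strictly decreases above $\tc$. Any pair satisfying \eqref{eq:pair} thus has $\bar a<\tc\le\bar b$.

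For $b\ge\tc$, \eqref{eq:Ua} shows that $U_a(b)$ is nonincreasing in $a\le\tc$. Hence $b\mapsto U_{\min\{L(b),\tc\}}(b)$ is continuous and strictly decreasing on $[\tc,1]$. It is positive at $\tc$ and negative wherever $L(b)\ge\tc$. So $\bar b$ is the largest point at which it is nonnegative.

Finally, if $H(a,b)\le0$, the maximizer for $\theta=b$ is $a$. Then $U_a(b)=2\mu H(a,b)-(2\mu-1)(w(b)-w(a))<0$.
\end{proof}

For $a<\tc$, let $b$ be the largest type with $U_a(b)\ge0$. If $b>\tp$, the \emph{mirror data} of $a$ are
\[
\theta_*=a,\quad s_1=\sigma(b),\quad s_2=\tp,\quad\theta^*=b,\quad\tau=\sigma^{-1},\quad q=1.
\]
Here $s_1>a$ because $H(a,b)>0$. These data satisfy Definition~\ref{def:nested}, except possibly for $\theta_*=L(\theta^*)$ and $\psi\ge0$. If $b\le\tp$, we instead set $\theta_*=a$ and $s_1=s_2=\theta^*=b$, and all statements about $\tau$ are vacuous. In both cases the generated surplus above $a$ is $(U_a)_+$.

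\subsection{Global Incentive Compatibility}

\begin{lemma}[Feasibility]\label{lem:feasible}
Consider the mirror data of some $a<\tc$ or, under Assumption~\ref{asm:sorting}, a nested solution with $\theta^*\le\bar b$. The generated menu is downward feasible. Moreover, $S(s,\theta)=0$ only if $\theta=\tau(s)$, and $S_0>0$ almost everywhere above $s_2$.
\end{lemma}

\begin{proof}
We begin with facts that hold for every nested solution. Equation \eqref{eq:odeq} is linear and homogeneous in $\kappa(q)$, so $\kappa(q)>0$. We have $s_2\ge\tp$, since otherwise $H>0$ near $s_2$ and $q$ would strictly decrease to $q(s_2)=1$. Similarly, $H(s_1,\theta^*)\ge0$ if $s_1>\theta_*$, since otherwise $q$ would rise above $q(s_1)=1$.

Direct differentiation gives
\begin{equation}\label{eq:partials}
\partial_sM=\beta\lambda H-A(s),\qquad\partial_sC=-\alpha\lambda\bigl(H+w(s)\bigr).
\end{equation}
By \eqref{eq:surplus}, $\partial_s\ell_s(\theta)=q'M(s,\theta)+\lambda\kappa(q)H(s,\theta)$ for $s\in(\theta_*,s_2)$. For $s<s_1$ and $s<\theta\le\theta^*$, this equals $2\mu\lambda H(s,\theta)>0$. For $s>s_1$, let $R^*(s)=R(s,\tau(s))$. Since $H=(w(\theta)-w(s))(1-R)$ and $M=(w(\theta)-w(s))(1-\beta R)$, we have $R^*<1/\beta$, and \eqref{eq:odeq} gives
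\begin{equation}\label{eq:sign}
\partial_s\ell_s(\theta)=\frac{\lambda\kappa(q(s))(1-\beta)}{1-\beta R^*(s)}\,E(s,\theta),\qquad E(s,\theta):=\bigl(w(\theta)-w(s)\bigr)\bigl(R^*(s)-R(s,\theta)\bigr).
\end{equation}

\paragraph{Sorting.} We claim that $E(s,\cdot)$ is positive on $(s,\tau(s))$ and strictly decreasing from zero on $[\tau(s),\theta^*]$. Its derivative is $w'(R^*-\rho)$. For mirror data, $R^*=1$ and $E=H$, so the claim is clear. Under Assumption~\ref{asm:sorting}, $R(s,\cdot)$ has a positive derivative wherever it is at most $1/\beta$. It therefore crosses the level $R^*(s)$ once, from below. After the crossing, $\rho>\min\{R,1/\beta\}\ge R^*$. This proves the claim.

\paragraph{Reports up to $s_2$.} Let $\theta\in[\theta_*,\theta^*]$. By the claim, $\ell_s(\theta)$ has a unique maximizer over $s\in[\theta_*,\min\{\theta,s_2\}]$. It is $s=\theta$ if $\theta\le s_2$ and $s=\tau^{-1}(\theta)$ otherwise. In both cases the maximum is $U(\theta)$. In particular, $U$ is Lipschitz.

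\paragraph{Reports above $s_2$.} For $\theta\in[s_2,\theta^*]$,
\[
U(\theta)-\ell_{s_2}(\theta)=\int_{\tau^{-1}(\theta)}^{s_2}-\partial_x\ell_x(\theta)\,dx.
\]
The integrand is nonnegative and increasing in $\theta$, and the domain expands with $\theta$. Hence $U-\ell_{s_2}$ is nondecreasing. For $s\in(s_2,\theta^*)$, the function $\ell_s-\ell_{s_2}$ equals $2\mu(e^{\lambda s}-e^{\lambda s_2})h$ plus a constant on $[s,\theta^*]$. Its derivative is negative because $s>\tp$. Thus $S(s,\theta)>0$ for $\theta\in(s,\theta^*]$, and $S_0(s)>0$ almost everywhere.

\paragraph{Surplus and Quality.} On $[\theta_*,s_1]$, surplus starts at zero, rises up to $\tc$, and falls afterward. If $s_1>\tc$, Lemma~\ref{lem:peak} gives $U(s_1)\ge\ell_{s_1}(\theta^*)=U(\theta^*)\ge0$. So $U\ge0$ on $[\theta_*,s_1]$. On $[s_1,\theta^*]$, we have $U\ge\ell_{s_1}\ge0$ by quasiconcavity. On $[s_1,s_2)$, the fee starts at a positive level and satisfies $t'=\lambda\kappa(q)w(1-H/M)\ge0$. Hence $qw=t+U>0$, so $q\in(0,1]$.

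\paragraph{The Remaining Pairs.} If $s<\theta_*$, Lemma~\ref{lem:peak} gives $\ell_s(\theta)<0$ for $\theta>s$. If $\theta>\theta^*$, it gives $\ell_s(\theta)<\ell_s(\max\{s,\theta^*\})\le0$. Finally, $S_0=2\mu\lambda w-w'>0$ above $\theta^*$.
\end{proof}

\begin{lemma}[Optimality and Uniqueness]\label{lem:optimal}
In the setting of Lemma~\ref{lem:feasible}, suppose that $\theta_*=L(\theta^*)$ and $\psi\ge0$. Then the generated menu is the unique optimal menu.
\end{lemma}

\begin{proof}
Let $\gamma$ be the image of $F$, restricted to $(s_2,\theta^*]$, under $\theta\mapsto(\tau^{-1}(\theta),\theta)$. Define $z$ by the first row of the following table. The other rows follow from the definitions.
\[
\begin{array}{c|ccccc}
&[0,\theta_*)&[\theta_*,s_1)&[s_1,s_2)&[s_2,\theta^*)&[\theta^*,1]\\\hline
z&\Lambda-F&F(\theta^*)-F&F(\tau)-F&0&0\\
\Phi&\Lambda&F(\theta^*)&F(\theta^*)&F(\theta^*)&F\\
d\Psi/ds&0&f\varphi_{\theta^*}&\psi&wf&wf
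\end{array}
\]
By \eqref{eq:regular}, $\Phi$ is a distribution function. Its support is $[0,\theta_*]$, together with $[\theta^*,1]$ if $\theta^*<1$. By \eqref{eq:odetau}, \eqref{eq:surplus}, and the definition of $q_0$, this flow certifies the generated menu.

\paragraph{Uniqueness.} Let $(\tilde q,\tilde U)$ be the quality and surplus of an optimal menu, and set $p=\tilde q-q$ and $D=\tilde U-U$. The same flow certifies this menu. So $D=0$ on the support of $\Phi$, $D'=Ap$ almost everywhere on $[0,s_2]$, and $p=0$ almost everywhere on the set where $\Psi$ has positive density. It follows that $D=0$ on $[0,s_1]$ and that $p=0$ almost everywhere outside $[s_1,s_2]$.

For almost every $s\in(s_1,s_2)$, both surplus functions are differentiable at $\tau(s)$, because $\tau'<0$ almost everywhere. In both menus, $S(s,\cdot)$ attains its minimum of zero there. Hence
\begin{equation}\label{eq:difference}
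D(\tau(s))-D(s)=p(s)M,\qquad D'(\tau(s))=p(s)\,\partial_\theta M.
\end{equation}
By the first equation, $p$ has a locally Lipschitz version. Differentiating it and using the second equation and \eqref{eq:partials} gives $Mp'=-\beta\lambda Hp$. By \eqref{eq:odeq}, $\kappa(q)$ solves the same linear equation, so $p=c\kappa(q)$ for a constant $c$. Since $\tilde q\le1$ and $q(s_2)=1$, we have $c\le0$. If $\psi>0$ on a set of positive measure, then $c=0$.

Suppose instead that $\psi=0$ almost everywhere. We claim that $A(s_2)>0$. This is clear for mirror data. Under Assumption~\ref{asm:sorting}, if $A(s_2)\le0$, then $R(s_2,\cdot)$ starts at $\lambda/g(s_2)\ge1/\beta$ and cannot fall below $1/\beta$. Thus $M(s_2,\cdot)\le0$ on $[s_2,\theta^*]$, and $M(s,\tau(s))=O(s_2-s)$. Since $\varphi_{\tau(s)}(s)\to w(s_2)>0$, the equation $\psi=0$ makes $\tau'$ nonintegrable near $s_2$, a contradiction.

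Now let $s\uparrow s_2$ outside a null set. In the generated menu, $S_0(\tau(s))\to0$, because $U'(\tau(s))=q(s)\partial_\theta M-\partial_\theta C$ and $q(s)\to1$. By \eqref{eq:difference}, $D'(\tau(s))\to2\mu cA(s_2)$. The local constraint of the optimal menu above $s_2$ is $S_0+D'\ge0$, so $c\ge0$. In all cases $p=0$ almost everywhere, and then $D=0$ by $D'=Ap$ and \eqref{eq:difference}.

\paragraph{Upward Deviations.} An optimal menu exists, and it agrees with the generated menu almost everywhere. The generated surplus is continuous, and the generated quality is right-continuous on $[0,1)$ and continuous at $1$. Taking limits shows that the generated menu satisfies \eqref{eq:ic} for all pairs.
\end{proof}

\subsection{Proof of Theorem \ref{thm:full}}

The mirror data of $\bar a$ generate the full-information menu. For these data,
\[
M=(1-\beta)\bigl(w(\tau)-w(s)\bigr)\quad\text{and}\quad\tau'=-\frac{g(s)-\lambda}{\lambda-g(\tau)},
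\]
so (c) says that $\psi\ge0$ on $[s_1,s_2)$. Lemma~\ref{lem:optimal} shows that (c) implies (b). Clearly (b) implies (a).

Suppose an optimal menu satisfies (a). By Theorem~\ref{thm:structure}, $q=1$ almost everywhere above $\theta_*=L(\theta^*)$. The constraints $S_0\ge0$ and $S\ge0$, together with \eqref{eq:Ua} and continuity, give $U\ge(U_{\theta_*})_+$ there. By Lemma~\ref{lem:feasible}, this lower bound is downward feasible, so equality holds. Hence $(\theta_*,\theta^*)=(\bar a,\bar b)$, and some flow certifies the full-information menu.

We may assume $\bar b>\tp$. By Lemma~\ref{lem:feasible}, $z=0$ almost everywhere above $\tp$, and $\gamma$ is carried by the pairs $(\sigma(\theta),\theta)$. The proof of Theorem~\ref{thm:structure} shows that $\Phi=F(\bar b)$ on $(\bar a,\bar b)$. Equation \eqref{eq:flow} on $(\tp,\bar b)$ now determines $\gamma$, and on $(s_1,s_2)$ it then determines $z$. Both agree with the flow in Lemma~\ref{lem:optimal}. So $\Psi\ge0$ gives $\psi\ge0$ almost everywhere, and continuity gives (c). \qed

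\subsection{Proof of Theorem \ref{thm:nested}}

By Lemma~\ref{lem:optimal}, the main task is to construct a nested solution. We shoot from $(\theta_*,\theta^*)$ toward the diagonal, using the following form of Kneser's theorem \citep[Section~7]{deimling}. Let $\mathcal X$ be an upper semicontinuous correspondence on $\mathbb R^3$ with nonempty compact convex values and at most linear growth. Then the set of absolutely continuous solutions of $\dot x\in\mathcal X(x)$ on $[0,T]$ from a given point is nonempty, compact, and connected in the uniform norm, and it is upper semicontinuous in that point.

\paragraph{The System.} Let $N(s,\tau)=f(s)\varphi_\tau(s)$. For $x=(s,\tau,y)$, define
\[
X_-=(1,\ 0,\ 2\mu\lambda H),\qquad X_+=\bigl(M_+,\ -N_+/f(\tau),\ \lambda\kappa(1-y)H\bigr).
\]
Functions of $(s,\tau)$ are evaluated at the nearest point of $\{0\le s\le\tau\le1\}$. Let $\mathcal X$ equal $\{X_-\}$ if $y<0$, $\{X_+\}$ if $y>0$, and the segment between them if $y=0$. A positive $y$ will be the distortion $1-q$. When $y<0$, the number $-y$ will be the slack in the constraint of the type $\theta^*$.

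The parameters $(b,e)$, which stand for $\theta^*$ and $U(\theta^*)$, range over the connected set
\[
\bigl([\tp,\bar b]\times\{0\}\bigr)\cup\bigl(\{\bar b\}\times[0,U_{\bar a}(\bar b)]\bigr).
\]
Write $a=L(b)\le\bar a$. By Lemma~\ref{lem:cutoffs}, $h(a)\le h(\bar a)<h(\bar b)\le h(b)$, so $H(a,b)>0$ and $M(a,b)>0$. Let $d=M(a,b)-C(a,b)-e$. The initial point is $(a,b,y_0)$, where $y_0=d$ if $d\le0$ and $y_0=d/M(a,b)<1$ otherwise.

Along any solution, $s$ is nondecreasing and $\tau$ is nonincreasing. On $\{a\le s\le\tau\le b\}$, \eqref{eq:regular} gives $N>0$ except possibly at $(a,b)$, where $M>0$. By compactness, $\tau-s$ falls at a rate bounded away from zero, uniformly in the parameters. All solutions thus reach the diagonal before a common time $T$. Afterward $H=0$, so $y$ stays constant.

\paragraph{Shooting.} While a solution with $y_0\le0$ follows $X_-$, its coordinate $y$ equals the maximand in \eqref{eq:Ua} at $\theta=b$, minus $e$. For $(b,e)=(\bar b,U_{\bar a}(\bar b))$, this is never positive. Following $X_-$ forever is then a solution, and it has $y(T)\le0$.

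For $(b,e)=(\tp,0)$, a solution with $y<0$ up to the diagonal would arrive with $y=U_a(\tp)>0$, which is impossible. So $y$ becomes nonnegative earlier, and it stays so because $H\ge0$. Hence $y(T)\ge0$.

By Kneser's theorem, the set of all terminal values $y(T)$ is connected. Fix parameters and a solution with $y(T)=0$. Let $\xi_2$ be the first time at which $s=\tau$, and let $\xi_1$ be the first time at which $y\ge0$. Then $\xi_1<\xi_2$. We have just shown this for $b=\tp$. For $b>\tp$, a solution following $X_-$ has $\dot y<0$ just before $\xi_2$, so it cannot reach zero from below at $\xi_2$.

\paragraph{Properties of the Solution.} On an interval where $y<0$, the coordinate $\tau$ is constant, and $H(\cdot,\tau)$ can change sign only from positive to negative. So $y$ is quasiconcave there and cannot vanish at both ends. It follows that $y\ge0$ on $[\xi_1,\xi_2]$. Since $\kappa(1)=2\mu$, we have $\dot y=\lambda\kappa(1-y)H$ almost everywhere on this interval. In particular, $\kappa(1-y)$ stays positive.

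We claim that $M>0$ on $[\xi_1,\xi_2)$. At $\xi_1$ we have $H\ge0$, so $M>0$. Suppose $M$ first vanishes at a time $\xi<\xi_2$. There $H<0$, so $y$ is strictly decreasing, and hence positive, just before $\xi$. The solution then follows $X_+$, and
\[
\dot M=M\,\partial_sM-N\,\partial_\theta M/f(\tau).
\]
At time $\xi$ we have $R=1/\beta$, so $\partial_\theta M=w'(1-\beta\rho)<0$ by Assumption~\ref{asm:sorting}. Thus $\dot M>0$ just before $\xi$, a contradiction.

We can therefore use $s$ as the independent variable on $[\xi_1,\xi_2]$. Set $\theta_*=a$, $\theta^*=b$, $s_i=s(\xi_i)$, and $q=1-y$. Where $y>0$, the field $X_+$ gives \eqref{eq:odeq}, $\psi=0$, and $\tau'<0$. Almost everywhere on $\{y=0\}$, we have $q'=0$ and hence $H=0$, so \eqref{eq:odeq} holds. There $\tau'\ge-N/(Mf(\tau))$, which is $\psi\ge0$. Differentiating $h(\tau(s))=h(s)$ on this set gives $\tau'<0$ almost everywhere. Finally, the choice of $y_0$ gives $\ell_{s_1}(b)=e$, and $e=0$ unless $b=1$. We have constructed a nested solution.

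\paragraph{Nonmonotone Quality.} If \eqref{eq:fi} fails, Theorem~\ref{thm:full} shows that $q<1$ somewhere on $[s_1,s_2]$. As $q(s_2)=1$, we are done if $q(s_1)=1$. Otherwise $s_1=\theta_*$, where $H(\theta_*,\theta^*)>0$. By \eqref{eq:odeq}, $q$ then falls before it rises to one. \qed

\subsection{Proof of Proposition \ref{prop:sorting}}

Rescale types so that $\lambda=1$, and let $\eta=u/u'$. By concavity, $\eta(r)-r$ is nondecreasing. Let $\phi(r)=e^{-r}(\eta(r)-1)$, so that $\rho(s,r)=1+e^s\phi(r)$. Suppose that $\rho\le\min\{R,1/\beta\}$ at some pair $s<\theta\le\bar b$. Then $\phi(\theta)$ is at most the $dw$-average of $\phi$ over $[s,\theta]$.

\paragraph{Part (i).} Since $d\phi\ge e^{-r}(2-\eta)\,dr$, the function $\phi$ is strictly increasing while $\eta\le2$. Hence $\eta(\theta)>2$, which is impossible in case~(i).

\paragraph{Part (ii).} From $\eta(\theta)>2$ we get $\theta>\tp$ and $R\ge\rho>1$, so $s>\sigma:=\sigma(\theta)$. Let $X=\log(2\mu/(2\mu-1))$. Since $v(\theta;\sigma,1)=U_{\bar a}(\theta)+t_{\bar a}(\sigma)>0$, we have $\theta-\sigma<X$. In the customized regime, $\rho\le1/\beta$ reads
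\begin{equation}\label{eq:violation}
(\rho-1)(e^X-2)\le1.
\end{equation}
Let $x=\theta-s<X$. Concavity gives $\eta(\theta)\ge xw(\theta)/(w(\theta)-w(s))\ge x\rho/(1-e^{-x})$. Substituting into the definition of $\rho$ and rearranging,
\[
\rho-1\ge\frac{e^{-x}-1+x}{e^x-1-x}=\frac{\int_0^1(1-r)e^{-rx}\,dr}{\int_0^1(1-r)e^{rx}\,dr}>\frac{e^{-X}-1+X}{e^X-1-X}.
\]
With \eqref{eq:violation}, this gives $(1-e^{-X})\bigl((X-2)e^X+2\bigr)<0$. The second factor is positive at $\log5$ and increasing for $X>1$. So $X<\log5$, that is, $\mu>5/8$. This proves (ii).

\paragraph{Part (iii).} Move the origin to $\tp$, so that $\eta(0)=1$ and $\sigma<0<\theta<\log5$. Let $k=(\eta(\theta)-1)/\theta\ge1$. Convexity gives $\eta(r)\le1+kr$ on $[0,\theta]$ and $\eta(r)\ge1+kr$ for $r\le0$. It also gives $\eta'(r)\ge(\eta(r)-1)/r$ for almost every $r>0$, so $\phi$ is strictly increasing for $r\le1$. Hence $\theta>1$.

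We next show that $s>0$. On $[0,\log5]$, the function $re^{-r}-0.32$ is first negative and then positive, and it is positive on $[1,\log5]$. Its integral over $[0,\log5]$ is negative, so its integral over every $[0,l]$ with $l\le\log5$ is nonpositive. Suppose $s\le0$. Since $w'$ is nonincreasing and $\phi\le0$ on $[s,0]$, the $dw$-average of $\phi$ over $[s,\theta]$ is at most $0.32k<k\theta e^{-\theta}=\phi(\theta)$, a contradiction. Thus $s>0$ and $\rho-1\ge k\theta e^{-\theta}$.

Let $d=-\sigma$. From $h(\sigma)=h(\theta)$ and $\eta(r)\ge1+r$ for $r\ge0$, we get
\[
\int_{-d}^0(1/\eta-1)\,dr=\int_0^\theta(1-1/\eta)\,dr\ge1-\log2>0.306.
\]
If $kd\le0.59$, the left side would be at most $(-\log0.41-0.59)/k<0.302$. So $kd>0.59$. Since $X>\theta+d$ and $\theta>1$,
\[
(\rho-1)(e^X-2)\ge k\Bigl(e^d-\frac2e\Bigr)\ge k\Bigl(1-\frac2e+d+\frac{d^2}2\Bigr)\ge kd\Bigl(1+\sqrt{2-4/e}\Bigr)>1.
\]
This contradicts \eqref{eq:violation}. \qed

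\subsection{Proof of Proposition \ref{prop:counter}}

Let $\mu=9/10$ and $\lambda=1/4$, so $\beta=1/5$. For small $\eps>0$, let $u(\theta)=1+\theta$ up to $1-2\eps$. Let $u'$ fall linearly to $1/6$ on $[1-2\eps,1-\eps]$ and stay constant afterward. Then $\lambda/g\le3$ everywhere, $\lambda/g>2$ on $[1-\eps,1]$, and $\tp\in(1-2\eps,1-\eps)$. In particular, $A>0$, $R\le3$, and $M(s,\theta)\ge\frac25(w(\theta)-w(s))$. For $n\ge1$, define $F$ by
\[
\frac{f(\theta)}{1-F(\theta)}=g(\theta)-\beta\lambda+j(\theta),\qquad j(\theta)=\frac{\theta^n}{1-\theta}.
\]
The density extends to a positive continuous function on $[0,1]$. The virtual value $\varphi_1=wj/(g-\beta\lambda+j)$ is nonnegative and strictly increasing, so $L=0$. On $[0,1-2\eps]$ we have $w'-2\mu\lambda w\ge1/100$. Hence $U_0(1)>0$ and $\bar b=1>\tp$ for small $\eps$.

Suppose a nested solution generates an incentive compatible menu. By \eqref{eq:odeq}, $q'$ is bounded above by a constant. It is nonpositive wherever $h(s)\le h(1)$, which holds outside an $O(\eps)$-neighborhood of $1$. Since $q(s_2)=1$, we get $q\ge1-O(\eps)$. As $s_2\ge\tp$, \eqref{eq:surplus} gives $U\ge1/100-O(\eps)$ on $[s_2,\theta^*]$. These bounds do not depend on $n$. Fix $\eps$ small enough that they force $\theta^*=1$.

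Let $J(s)=1-F(\tau(s))$. Then $J(s_1)=0$, and $\psi\ge0$ reads $MJ'\le f\varphi_1+AJ$. While $s\le1-\eps$ and $\tau\ge1-\eps/2$, the function $M$ is bounded away from zero, and $f\varphi_1=w(1-F)j\to0$ uniformly as $n\to\infty$. By Gronwall's inequality, $J\to0$ uniformly on this range. But $1-F(1-\eps/2)$ stays bounded away from zero. For large $n$, therefore, $\tau$ cannot reach $1-\eps/2$ while $s\le1-\eps$, and so $s_2>1-\eps$.

On $[1-\eps,1]$, the payoff is affine and $\lambda/g>2$. So $\rho(s,\cdot)$, and hence $R(s,\cdot)$, is strictly decreasing for $s\ge1-\eps$. Thus $E(s,s_2)<0$ for $s$ just below $s_2$. By \eqref{eq:sign}, $\ell_s(s_2)>U(s_2)$ for these reports, which contradicts incentive compatibility. \qed

\end{document}
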